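# Basis-Independent Entropy Relaxation with Persistent Mott Correlations in a Quasiperiodic Bose–Hubbard Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a unit-filled Mott insulator of $N$ bosons after a sudden quench from a periodic to a quasiperiodic lattice. Simulations of nine bosons suggest that its information entropy can relax while its Mott correlations survive, but the entropy used there depends on the choice of orbitals. We prove this dissociation in the Bose–Hubbard description, for arbitrarily long chains and infinite times, with the entropy minimized over all orbital bases. For small tunneling and an interaction exceeding the range of the potential, the Mott correlations persist at every instant. The minimized entropy nevertheless rises by an extensive amount, which we bound on both sides. For almost all couplings, its temporal fluctuations are negligible compared with this rise. At weak interaction the Mott correlations melt near resonant bonds, yet the entropy per particle is still stationary. No spectral assumption is needed: we prove that the interacting Aubry–André chain generically satisfies the no-resonance condition to all orders.

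## I. Introduction

Bosons in a bichromatic optical lattice are a standard setting for the competition between interactions and correlated disorder [1,2]. At unit filling and small tunneling they form a Mott insulator, with little double occupation and little intersite coherence. The nonequilibrium dynamics of such states can now be followed site by site [3].

Marino *et al.* [4] and Chavda, Macêdo, Sagar, and Chakrabarti [5] simulated the sudden switch-on of the secondary lattice for nine bosons, using the multiconfigurational time-dependent Hartree method for bosons (MCTDHB). At strong interaction, the Shannon entropy of the expansion coefficients reaches a plateau while the Mott correlations persist. At weak interaction, Ref. [5] finds melting but no plateau, and concludes that the two processes can be dissociated. As its authors point out, this evidence is limited to a small system, a finite time window, one lattice phase, and one orbital representation.

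General equilibration theory does not remove these limits, because it assumes nondegenerate gaps or the absence of higher resonances [6–8]. Huang [9] proved the gap condition for generic local Hamiltonians. Lee, Pilatowsky-Cameo, and Choi [10] recently extended this to resonances of every order and applied it to typical high-temperature product states. Both proofs vary an extensive number of independent couplings. They do not cover a fixed few-parameter model such as the Aubry–André Bose–Hubbard chain.

Here we treat that model analytically. We prove its no-resonance property with only four free parameters, whatever its size. We also derive a lower bound on the coefficient entropy that holds in every orbital basis and is asymptotically sharp for the Mott ground state.

Our main result concerns the orbital-minimized entropy $S_*$. When the interaction exceeds the range of the potential, double occupation stays of second order in the tunneling forever. The initial entropy is extensive, and its time average obeys

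$$
\frac{\overline{S_*}}{S_*(0)}\ \ge\ \frac{1-x^2/2}{(1-x^2)^{3/2}}-o(1).
$$

Here $x$ is the amplitude of the nearest-neighbor energy offsets in units of the interaction, and $o(1)$ vanishes for large $N$ and small tunneling. For generic couplings the fluctuations around $\overline{S_*}$ are $o(N)$. Thus *the entropy relaxes to a higher plateau without any melting, and no choice of orbitals brings it below that plateau.*

Section II defines the quench, and Secs. III and IV present the tools and observables. Section V treats the initial state. Sections VI and VII cover weak and strong interaction, and Sec. VIII concludes. The longer proofs are in the appendices.

## II. System and Protocol

We place $N$ bosons on an open chain of $N$ sites, with no cutoff on the occupations. With $\hbar=1$ and $J,U,\Delta>0$, the Hamiltonian is

$$
H=H_0+V,\qquad H_0=-JK+UQ,\qquad V=\sum_j\varepsilon_j(n_j-1), \tag{1}
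$$

where

$$
K=\sum_{j=1}^{N-1}K_j,\quad K_j=b_j^\dagger b_{j+1}+\text{h.c.},\quad Q=\tfrac12\sum_jn_j(n_j-1),\quad \varepsilon_j=\Delta\cos(2\pi\beta j+\varphi).
$$

The system starts in the ground state $\Psi_0$ of $H_0$, with energy $E_0$, and evolves as $\Psi(t)=e^{-iHt}\Psi_0$. This is the single-band form of the protocol of Refs. [4,5]. We write

$$
\lambda=J/U,\qquad \delta_j=\varepsilon_j-\varepsilon_{j+1},\qquad x=2\Delta|\sin\pi\beta|/U .
$$

The ratio $\beta$ is irrational. By Weyl's theorem, the offsets $\delta_j/U$ are then asymptotically distributed as $x\sin\theta$ with $\theta$ uniform, and the convergence is uniform in $\varphi$.

We call the interaction *strong* if $U>2\Delta$ and *weak* if $x>1$. An overbar denotes the infinite-time average. The positive constants $c$ and $C$ never depend on $N$ or $t$.

## III. Methods

*Absence of resonances.* The first tool determines the long-time statistics of the state.

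**Theorem 1.** Let $z=e^{2\pi i\beta}$ be transcendental. For almost every $(J,U,\Delta,\varphi)$, every chain length, and every particle number, the eigenvalues $E_\mu$ of $H$, counted with multiplicity, satisfy

$$
\sum_\mu\nu_\mu E_\mu=0,\quad \sum_\mu\nu_\mu=0,\quad \nu_\mu\in\mathbb Z\qquad\Longrightarrow\qquad \nu=0. \tag{2}
$$

The proof is in Appendix A. We call such parameters *generic*. The condition on $z$ excludes only countably many $\beta$. By the Gelfond–Schneider theorem it holds for every algebraic irrational $\beta$, including the golden mean.

Equation (2) says that the differences $E_\mu-E_1$ are rationally independent. Let $p_\mu=|\langle\mu|\Psi_0\rangle|^2$. By the Kronecker–Weyl theorem, the time average of any continuous function of the physical state equals its average over

$$
\Psi(\boldsymbol\theta)=\sum_\mu\sqrt{p_\mu}\,e^{i\theta_\mu}|\mu\rangle, \tag{3}
$$

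with independent uniform phases.

*Pair amplitudes.* The second tool requires no genericity. On the sites $j-1,\dots,j+2$ define

$$
A_{j,+}=|1111\rangle\langle1201|,\qquad A_{j,-}=|1111\rangle\langle1021|.
$$

Sites outside the chain are omitted. For $e=(j,\pm)$, the operator $A_e$ removes an isolated doublon–hole pair of energy $\omega_e=U\pm\delta_j$. Let $R_j=\sum_{i=j-2}^{j+3}|n_i-1|$ and $r_j=\langle R_j\rangle$.

**Lemma 1.** In any density matrix commuting with $H$, with $C$ an absolute constant,

$$
\big|\omega_e\langle A_e\rangle-\sqrt2J\big|\le CJ(\sqrt{r_j}+r_j), \tag{4}
$$

$$
\big|\langle K_j\rangle-2\sqrt2\,\mathrm{Re}\langle A_{j,+}+A_{j,-}\rangle\big|\le3r_j . \tag{5}
$$

*Proof.* The identity $\langle[H,A_e]\rangle=0$ gives $\omega_e\langle A_e\rangle=J\langle T\rangle$, with $T=[A_e,K]$. The operator $T$ acts on the six sites of $R_j$. It has boundedly many terms, each with at most one unbounded factor $b$ or $b^\dagger$. Hence $T^\dagger T$ and $TT^\dagger$ are at most $C(1+R_j)$.

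Let $\Pi$ project these six sites onto unit occupation. Then $\Pi T\Pi=\sqrt2\,\Pi$ and $1-\Pi\le R_j$. Write $T=\Pi T\Pi+(1-\Pi)T+\Pi T(1-\Pi)$ and apply the Cauchy–Schwarz inequality to obtain Eq. (4).

With $\Pi'$ the analogous projector on the four inner sites,

$$
K_j=\sqrt2\,(A_{j,+}+A_{j,-}+\text{h.c.})+(1-\Pi')K_j(1-\Pi').
$$

Since $\pm K_j\le n_j+n_{j+1}$, the last term contributes at most $3r_j$ in modulus. ∎

## IV. Quantities of Interest

*Mott correlations.* We measure double occupation and intersite coherence by

$$
\mathcal G=\frac1N\sum_j\langle n_j(n_j-1)\rangle,\qquad \mathcal C_r=\frac1N\sum_j|\langle b^\dagger_{j+r}b_j\rangle|\quad(r\ne0).
$$

These are lattice counterparts of the correlation holes of $g^{(2)}$ and the off-diagonal part of $g^{(1)}$. Both vanish in the ideal Mott state. The defect number $R=\sum_j|n_j-1|$ obeys $R\le2Q$ at unit filling, so $\langle R\rangle\le N\mathcal G$.

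It is useful to split each annihilation operator as

$$
b=v^\dagger+d,\qquad v=|1\rangle\langle0|,\qquad d=b\,\mathbf 1_{n\ge2}. \tag{6}
$$

Then $\sum_j v_j^\dagger v_j=R/2$ and $\sum_j d_j^\dagger d_j\le R$. For $i\ne j$ we have $\langle b_i^\dagger b_j\rangle=\langle b_i\psi|d_j\psi\rangle+\langle v_j\psi|b_i^\dagger\psi\rangle$. The Cauchy–Schwarz inequality therefore gives

$$
\mathcal C_r\le2\sqrt{\mathcal G},\qquad |\langle K\rangle|\le4N\sqrt{\mathcal G}. \tag{7}
$$

*Many-body information entropy.* We allow $M=N+m$ orbitals by adjoining a fixed number $m\ge0$ of empty modes; Ref. [5] uses $M=N+1$. Each $u\in\mathrm U(M)$ defines orbitals $a_\alpha$ and permanents $|\mathbf n;u\rangle$. We set

$$
S_u=-\sum_{\mathbf n}P_{\mathbf n}\ln P_{\mathbf n},\qquad P_{\mathbf n}=|\langle\mathbf n;u|\Psi\rangle|^2,\qquad S_*=\min_uS_u . \tag{8}
$$

The minimum is taken separately at each time. The entropy in the site basis is denoted by $S_W$. Orbital-minimized entropies have been studied for fermions in Refs. [11,12].

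The minimization matters already at the simulated size. Consider the motionless state $|1,\dots,1\rangle$, for which $S_*=0$, in a Haar-random basis of $M=N$ orbitals. Its coefficients form a boson-sampling distribution. The second moment, obtained in Ref. [13], can be written as

$$
\binom{2N-1}{N}\,\mathbb E_u\sum_{\mathbf n}P_{\mathbf n}^2=(2N-1)\int_0^{\pi/2}\cos^{2N-2}\theta\,\sin[(N+1)\theta]\,d\theta .
$$

For $N=9$ the right side is $2.153$, so $1/\mathbb E_u\sum P_{\mathbf n}^2\simeq1.13\times10^4$. The participation plateau reported in Ref. [5] is about $1.1\times10^4$. This does not show that orbital rotation caused that plateau, but it shows that its height cannot certify relaxation.

The following bounds control all bases at once. Let $R_u=\sum_\alpha|a_\alpha^\dagger a_\alpha-1|$.

**Lemma 2.** Let $X=\sum k_{\alpha\beta}a_\alpha^\dagger a_\beta$, with $k$ Hermitian and traceless. For every pure $N$-boson state of the chain, every $u$, and every $0<\eta<1$,

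$$
|\langle X\rangle|\le\left(\frac{8\,S_u\,\mathrm{tr}\,k^2}{\ln(1/\eta)}\right)^{1/2}+\frac{C\|k\|\,\langle R_u\rangle}{\sqrt\eta}, \tag{9}
$$

$$
\langle R_u\rangle\le m+3\big(S_u+S_W+\langle R\rangle\big). \tag{10}
$$

Here $C$ is an absolute constant. The proof is in Appendix B.

We also need an elementary upper bound. Apply Gibbs' inequality to any distribution of site occupations, with reference weights proportional to $y^{R}$. For $0<y\le1/2$, its entropy obeys

$$
S\le\langle R\rangle\ln(1/y)+3yN. \tag{11}
$$

## V. Initial State and Correlations

By the Perron–Frobenius theorem, $\Psi_0$ is unique and has positive coefficients in the site basis. The ideal Mott state has zero energy, so $E_0\le0$. Equation (7) then gives $U\mathcal G/2\le4J\sqrt{\mathcal G}$, that is,

$$
\mathcal G(0)\le64\lambda^2. \tag{12}
$$

We call the initial state *gapped* if $H_0$ has a gap of at least some $\gamma>0$ for all $N$. This is expected throughout the Mott phase, and for small $\lambda$ it follows from a theorem of Del Vecchio, Fröhlich, Pizzo, and Rossi [14]. Their theorem concerns chains $\sum_jh_j+s\sum_jW_{j,j+1}$, where $h_j\ge0$ has a unique zero mode and gap at least $1$, and $W_{j,j+1}$ is uniformly form-bounded by $h_j+h_{j+1}+1$. For $|s|$ below a threshold independent of $N$, the ground state is unique and the gap is at least $1/2$.

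We take $h_j=(n_j-1)^2$, $W_{j,j+1}=K_j$, and $s=-2\lambda$. By continuity in $s$, the ground state has $N$ particles. In that sector the operator equals $2H_0/U$, so $\gamma=U/4$.

**Lemma 3.** If the initial state is gapped, then for all large $N$,

$$
p_{\max}:=\max_\mu p_\mu\le CN^{-1/6}\ln N . \tag{13}
$$

For bounded spins, stronger bounds follow from the Berry–Esseen theorem [15]. Appendix C gives a direct proof that handles unbounded occupations.

## VI. Nonequilibrium Dynamics at Weak Interaction

### A. Melting of Mott Correlations

For $x>1$, some offsets match the interaction energy. This is the resonance familiar from tilted Mott insulators [16].

**Proposition 1.** Let $x>1$ and $\lambda\le1$. Every bond with $\big|U-|\delta_j|\big|\le J$ has $\overline{r_j}\ge c$, and

$$
\liminf_{N\to\infty}\overline{\mathcal G}\ge c\lambda/x, \tag{14}
$$

with $c$ an absolute constant.

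*Proof.* The time-averaged state commutes with $H$. On such a bond one orientation has $|\omega_e|\le J$, and $|\langle A_e\rangle|\le\sqrt{r_j}$. Equation (4) thus gives $\sqrt2\le C(\sqrt{r_j}+r_j)$. The probability density of $|\sin\theta|$ is at least $2/\pi$, so these bonds form an asymptotic fraction of at least $2\lambda/(\pi x)$. Finally, $\sum_jr_j\le6N\mathcal G$. ∎

The defect number near a resonant bond is therefore of order one, however small the tunneling. The mean double occupation grows from order $\lambda^2$ to at least order $\lambda$.

### B. Information-Theoretic Diagnostics of Relaxation

Melting does not prevent the entropy per particle from being stationary. The next result holds for every quench strength.

**Theorem 2.** Let the parameters be generic and the initial state gapped. Let $S$ be $S_*$, or $S_u$ in any fixed basis. For all large $N$ and all $y>0$, the long-time fraction of times with $|S(t)-\overline S|\ge yN$ is at most

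$$
2\exp\big(-c\,y^2N^{1/6}/\ln N\big). \tag{15}
$$

In particular, the root-mean-square fluctuation of $S$ is at most $CN^{11/12}\sqrt{\ln N}$.

*Proof.* We use concentration on the torus of phases, as in Ref. [7], with a gradient estimate of the type used in Ref. [17]. The entropy $S_u$ is continuously differentiable in the amplitudes. For norm-preserving variations,

$$
|dS_u|\le2\Big(\sum_{\mathbf n}P_{\mathbf n}\ln^2P_{\mathbf n}\Big)^{1/2}\|d\Psi\|.
$$

Let $D\le2^{N+M}$ be the number of permanents. The event $-\ln P_{\mathbf n}>\ln D+s$ has probability at most $e^{-s}$, so the square root is at most $\ln D+\sqrt2$. Equation (3) gives $\|d\Psi\|\le\sqrt{p_{\max}}\,|d\boldsymbol\theta|$.

Every $S_u$ is thus Lipschitz in $\boldsymbol\theta$ with the same constant $\Lambda=CN\sqrt{p_{\max}}$, and so is their minimum $S_*$. A uniform phase is a $\sqrt{2\pi}$-Lipschitz function of a standard Gaussian variable. Gaussian concentration therefore bounds the probability of the deviation by $2\exp[-y^2N^2/(4\pi\Lambda^2)]$. Theorem 1 converts this into a bound on the fraction of time, and Lemma 3 gives Eq. (15). ∎

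Reference [5] leaves open whether its large weak-interaction fluctuations persist. In the present model, for generic parameters, fluctuations of the entropy per particle are a finite-size effect.

## VII. Nonequilibrium Dynamics at Strong Interaction

### A. Persistence of Mott Correlations

**Proposition 2.** Let $g=U-2\Delta>0$. For all $N$, $J$, $\beta$, $\varphi$, and $t$,

$$
\mathcal G(t)\le100\,J^2/g^2,\qquad \mathcal C_r(t)\le20\,J/g . \tag{16}
$$

*Proof.* Since $|V|\le\Delta R\le2\Delta Q$, we have $UQ+V\ge gQ$. By Eq. (12) and $8\Delta g\le U^2$, the conserved energy per particle is at most $64\Delta\lambda^2\le8J^2/g$. Equation (7) then gives

$$
\tfrac12g\,\mathcal G-4J\sqrt{\mathcal G}\le8J^2/g .
$$

Hence $\sqrt{\mathcal G}\le4(1+\sqrt2)J/g<10J/g$. The bound on $\mathcal C_r$ follows from Eq. (7). ∎

### B. Information-Theoretic Diagnostics of Relaxation

We now show that the entropy rises although Eq. (16) holds throughout. Put $\ell=\ln\lambda^{-2}$ and $f_j=(1-\delta_j^2/U^2)^{-1}$. The averages of $f_j$ and $f_j^2$ along the chain tend to

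$$
F_1=(1-x^2)^{-1/2},\qquad F_2=\frac{1-x^2/2}{(1-x^2)^{3/2}}\ \ge\ 1+x^2 .
$$

**Theorem 3.** Fix $\Delta/U<1/2$, an irrational $\beta$, and $m$. For all sufficiently small $\lambda$, all $N\ge N_0(\lambda)$, and every $\varphi$, both $S=S_*$ and $S=S_W$ satisfy

$$
\left|\frac{S(0)}{4\lambda^2\ell N}-1\right|\le\epsilon, \tag{17}
$$

$$
F_2-\epsilon\ \le\ \frac{\overline S}{4\lambda^2\ell N}\ \le\ 2F_2-F_1+\frac{2U}{g}(F_1-1)+\epsilon, \tag{18}
$$

where $\epsilon=C(\ln\ell)/\ell$ and $C$ is independent of $\lambda$.

*Proof.* All constants below are independent of $\lambda$. The time-averaged state commutes with $H$ and has $\sum_jr_j\le C\lambda^2N$, by Proposition 2. Also $g\le\omega_e\le2U$. With $\tau_e=\sqrt2J/\omega_e$, summing Lemma 1 over the bonds gives

$$
\sum_e|\langle A_e\rangle-\tau_e|\le C\lambda^2N,\qquad \sum_j|\langle K_j\rangle-8\lambda f_j|\le C\lambda^2N. \tag{19}
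$$

The same estimates hold in $\Psi_0$, which is the case $\Delta=0$, $f_j=1$. Since $S_*\le S_W$, it suffices to bound $S_*$ from below and $S_W$ from above.

*Lower bound.* Equations (11) and (16), with $y=\lambda^2$, give $S_*(t)\le S_W(t)\le C\lambda^2\ell N$. By Eq. (10), a minimizing basis then has $\langle R_u\rangle\le C\lambda^2\ell N$ at every time.

Apply Eq. (9) in that basis to $X=\sum_jf_jK_j$, for which $\mathrm{tr}\,k^2=2\sum_jf_j^2$. Choosing $\eta=\lambda^2\ell^4$ gives

$$
\langle X\rangle_t\le4\left(\frac{S_*(t)\sum_jf_j^2}{\ell-4\ln\ell}\right)^{1/2}+\frac{C\lambda N}{\ell}.
$$

By Eq. (19), the time average of the left side is at least $8\lambda\sum_jf_j^2-C\lambda^2N$. Concavity of the square root yields

$$
\overline{S_*}\ge4\lambda^2(\ell-4\ln\ell)(1-C/\ell)\sum_jf_j^2 .
$$

This is the lower bound in Eq. (18). The case $\Delta=0$ gives the lower bound in Eq. (17).

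*Upper bound.* The isolated pairs of a configuration occupy disjoint bonds. Let $\mathbf n'$ be the configuration obtained by resetting all of them to $(1,1)$, and let $R'$ be its defect number. Write the probability of the pair $e$ as

$$
\pi_e=\langle A_e^\dagger A_e\rangle=\tau_e^2+s_e .
$$

Since $\pi_e\ge|\langle A_e\rangle|^2$, Eq. (19) shows that the negative parts of the $s_e$ sum to at most $C\lambda^3N$.

The value of $UQ+V$ on a configuration is the sum of its pair energies $\omega_e$ plus its value on $\mathbf n'$. The latter is at least $gR'/2$. If $E$ is the mean energy, then $\langle UQ+V\rangle=E+J\langle K\rangle$. Using Eq. (19) and $\sum_e\omega_e\tau_e^2=4\lambda J\sum_jf_j$, we obtain

$$
gZ\le E+4\lambda J\sum_jf_j+C\lambda^3UN,\qquad Z:=\sum_e\max(s_e,0)+\tfrac12\langle R'\rangle . \tag{20}
$$

Consider first $\Psi_0$. Integrating $dE_0/dJ=-\langle K\rangle$ with Eq. (19) gives

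$$
E_0=-4\lambda J(N-1)+O(\lambda^3UN).
$$

Equation (20) at $\Delta=0$ then gives $Z\le C\lambda^3N$. It follows that $\langle\Psi_0|V|\Psi_0\rangle=O(\lambda^3UN)$, because the leading contributions $\pm2\lambda^2\delta_j$ of the two orientations cancel.

The post-quench energy is therefore $E=E_0+O(\lambda^3UN)$. In the time-averaged state, Eq. (20) becomes

$$
Z\le4\lambda^2\frac Ug\sum_j(f_j-1)+C\lambda^3N .
$$

A configuration is determined by $\mathbf n'$ and the pair indicators. By Gibbs' inequality, each indicator has entropy at most $\pi_e\ell+\lambda^2$. The entropy of $\mathbf n'$ is bounded by Eq. (11) with $y=\lambda^2$. Concavity and subadditivity of the entropy thus give

$$
\overline{S_W}\le\ell\Big(\sum_e\tau_e^2+2Z\Big)+5\lambda^2N .
$$

Since $\sum_e\tau_e^2=4\lambda^2\sum_j(2f_j^2-f_j)$, this is the upper bound in Eq. (18). The case $\Delta=0$ completes Eq. (17). ∎

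Combining Proposition 2 with Theorems 2 and 3 gives the dissociation.

**Corollary.** For generic parameters with $U>2\Delta$, sufficiently small $\lambda$, and all large $N$, the Mott bounds (16) hold at all times, while

$$
\overline{S_*}-S_*(0)\ge2x^2\lambda^2\ln(\lambda^{-2})\,N,\qquad
\frac{\Big[\,\overline{(S_*-\overline{S_*})^2}\,\Big]^{1/2}}{\overline{S_*}-S_*(0)}\le C\,\frac{\sqrt{\ln N}}{N^{1/12}} . \tag{21}
$$

Here $C$ depends on the couplings. The same statements hold for $S_W$.

Reference [5] regards an entropy as stationary when its fluctuations are small compared with its change after the quench. Equation (21) shows that this ratio tends to zero. For weak quenches, Eq. (18) places the fractional rise between $x^2$ and $5x^2/2$ to leading order. Equation (17) shows that the site orbitals are asymptotically optimal for the Mott ground state.

## VIII. Conclusion

We have proved that, in the quasiperiodic Bose–Hubbard chain, information entropy can relax to an extensively higher plateau while the Mott correlations persist forever. The result is independent of the orbital representation and holds for all sufficiently long chains and almost all couplings in the stated regime. The entropy per particle is also stationary when resonances melt the correlations locally. Theorem 1, valid at any filling, supplies the spectral hypothesis of the equilibration results [6–8] for this model.

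Several limits remain.

- The results concern the single-band model, whereas Refs. [4,5] simulate the continuum.
- The constants in Theorems 2 and 3 are not explicit, so these theorems give no quantitative prediction at $N=9$.
- A specially chosen phase, such as the parity-symmetric one, may be nongeneric. Propositions 1 and 2 and Theorem 3 still apply to it.
- The extensive rise is proved only for $U>2\Delta$. Harmonic orbitals give $U\simeq0.84\,g_0$ and $\Delta\simeq0.36\,V_d$ for the lattice of Ref. [5]. Among its runs, only $g_0=0.5$, $V_d=0.5$ meets this inequality.
- We obtain no relaxation time and do not distinguish thermalization from localization.

## Appendix A: Absence of Resonances

We show that analytic continuation in the couplings produces every permutation of the energy levels. That a large permutation group excludes linear relations among roots is a classical principle [18]. The final polynomial argument follows Refs. [9,10].

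Consider $N\ge1$ bosons on $L\ge2$ sites; the other cases are trivial. Drop the constant in $V$, write $\varepsilon_j=\Delta_+z^j+\Delta_-z^{-j}$, and let $J$ and $\xi=(U,\Delta_+,\Delta_-)$ be complex. At $J=0$ the eigenvalues are the linear forms

$$
\mathcal E_{\mathbf n}(\xi)=UQ(\mathbf n)+\Delta_+\sum_jn_jz^j+\Delta_-\sum_jn_jz^{-j}.
$$

These forms are distinct because $z$ is transcendental. The set $\mathcal X\subset\mathbb C^4$ where the spectrum is simple is therefore the complement of a hypersurface. Its slice $J=0$ is connected, and on that slice the eigenvalues are labeled globally by configurations. Loops in $\mathcal X$ based on the slice thus generate a group $\Gamma$ of permutations of the configurations.

*Step 1: $\Gamma$ contains local swaps.* Fix a bond $j$ and integers $p,q\ge0$. Let $\sigma_{j,p,q}$ exchange the occupations $(p+1,q)$ and $(p,q+1)$ on that bond, whatever the other occupations, and fix all remaining configurations. We claim that $\sigma_{j,p,q}\in\Gamma$.

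The energy difference for this hop is the linear form

$$
\omega(\xi)=(p-q)U+\Delta_+z^j(1-z)+\Delta_-z^{-j}(1-z^{-1}).
$$

Choose $\xi_*$ on the plane $\omega=0$ and on none of the other planes $\mathcal E_{\mathbf n}=\mathcal E_{\mathbf n'}$. Within a class of configurations degenerate at $\xi_*$, we then have $\mathcal E_{\mathbf n}=\mathcal E_{\mathbf n_0}+c_{\mathbf n}\omega$, with distinct numbers $c_{\mathbf n}$.

Suppose that a hop $(p'+1,q')\leftrightarrow(p',q'+1)$ on bond $i$ stays within a class. Its energy difference is proportional to $\omega$. Comparing coefficients gives $z^{i-j}=z^{j-i}$, hence $i=j$ and $p'-q'=p-q$. Within a class, $K$ therefore couples only disjoint pairs of configurations.

Choose $\xi_1$ with $\omega(\xi_1)=1$, and set $(J,\xi)=(s\kappa,\ \xi_*+sw\xi_1)$. By degenerate perturbation theory [19], the eigenvalues of a class are $\mathcal E_{\mathbf n_0}(\xi)+s[\rho+o(1)]$ as $s\to0$, uniformly for bounded $\kappa$ and $w$. Here $\rho=c_{\mathbf n}w$ for an unpaired configuration, while a pair gives

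$$
\rho=\tfrac12(c_{\mathbf n}+c_{\mathbf n'})w\pm\sqrt{w^2/4+\kappa^2(p'+1)(q'+1)} . \tag{A1}
$$

For a large real $w_0$, the values $\rho$ in each class are distinct at $w=w_0$ for all $\kappa\in[0,1]$. At $\kappa=1$ their discriminant is thus a nonzero polynomial in $w$, so they coincide at only finitely many points.

Now form the following loop. Raise $\kappa$ from $0$ to $1$ at $w=w_0$. Move $w$ close to $w_*=2i\sqrt{(p+1)(q+1)}$, circle $w_*$ once, and return along the same path, avoiding all coincidence points. Finally lower $\kappa$ to $0$.

For small $s$ this loop lies in $\mathcal X$ and permutes the exact eigenvalues as it permutes the $\rho$. It reverses the square root in Eq. (A1) exactly when $(p'+1)(q'+1)=(p+1)(q+1)$. Since $p'-q'=p-q$, this means $(p',q')=(p,q)$. The permutation is $\sigma_{j,p,q}$.

*Step 2: $\Gamma$ is the full symmetric group.* Let $\mathbf x=(N,0,\dots,0)$ and $\mathbf y=(N-1,1,0,\dots,0)$. The swap $\sigma_{1,N-1,0}$ involves all the particles, so it is the single transposition $(\mathbf x\,\mathbf y)$. Every other swap fixes $\mathbf x$.

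Any $\mathbf n\ne\mathbf x$ can be brought to $\mathbf x$ by leftward hops, the last of which is $\mathbf y\to\mathbf x$. The earlier hops give an element of $\Gamma$ that fixes $\mathbf x$ and sends $\mathbf n$ to $\mathbf y$. By conjugation, $(\mathbf x\,\mathbf n)\in\Gamma$. These transpositions generate all permutations.

*Step 3: no relation survives.* Fix an integer vector $\nu\ne0$ with zero sum. The product over all permutations

$$
\mathcal P_\nu=\prod_\sigma\sum_\mu\nu_{\sigma(\mu)}E_\mu
$$

is symmetric in the eigenvalues, so it is a polynomial in $(J,\xi)$. Suppose it vanishes identically. After relabeling, $\sum_\mu\nu_\mu E_\mu=0$ on a small ball in $\mathcal X$ around the base point.

Choose $\mu,\mu'$ with $\nu_\mu\ne\nu_{\mu'}$, and continue this identity along a loop that exchanges only these two levels. Subtraction gives $(\nu_\mu-\nu_{\mu'})(E_\mu-E_{\mu'})=0$, which contradicts simplicity of the spectrum.

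With $\Delta_\pm=\Delta e^{\pm i\varphi}/2$, the product $\mathcal P_\nu$ is therefore a nonzero polynomial in the real variables $(J,U,\Delta\cos\varphi,\Delta\sin\varphi)$. Its zero set has measure zero. A countable union over $\nu$, $N$, and $L$ proves Theorem 1. ∎

## Appendix B: Entropy Bounds in an Arbitrary Basis

### 1. Proof of Eq. (9)

Normalize $\|k\|=1$, and let $k^\circ$ be the off-diagonal part of $k$, so that $\|k^\circ\|\le2$. Since $k$ is traceless, the diagonal part of $X$ equals $\sum_\alpha k_{\alpha\alpha}(n_\alpha-1)$ and is bounded by $R_u$.

Insert $a_\alpha=v_\alpha^\dagger+d_\alpha$, as in Eq. (6), into the off-diagonal part. The terms $d^\dagger_\alpha d_\beta$ and $v_\beta^\dagger v_\alpha$ together contribute at most

$$
2\sum_\alpha\langle d_\alpha^\dagger d_\alpha+v_\alpha^\dagger v_\alpha\rangle\le4\langle R_u\rangle .
$$

What remains is $2\,\mathrm{Re}\sum_{\alpha\ne\beta}k_{\alpha\beta}\langle v_\alpha d_\beta\rangle$. Given an ordering $\prec$ of the orbitals, this equals

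$$
2\,\mathrm{Re}\sum_\alpha\langle v_\alpha B_\alpha+d_\alpha G_\alpha\rangle,\qquad B_\alpha=\sum_{\beta\succ\alpha}k_{\alpha\beta}d_\beta,\qquad G_\alpha=\sum_{\beta\succ\alpha}k_{\beta\alpha}v_\beta .
$$

*Choice of ordering.* In a uniformly random ordering, one given orbital follows $\alpha$ with probability $1/2$, and two do so with probability $1/3$. The mean of $\|B_\alpha\Psi\|^2$ is therefore

$$
\tfrac13\Big\|\sum_\beta k^\circ_{\alpha\beta}d_\beta\Psi\Big\|^2+\tfrac16\sum_\beta|k^\circ_{\alpha\beta}|^2\|d_\beta\Psi\|^2 ,
$$

and similarly for $G_\alpha$. Summing over $\alpha$ and using $\|k^\circ\|\le2$, we can fix an ordering with

$$
\sum_\alpha\big(\|B_\alpha\Psi\|^2+\|G_\alpha\Psi\|^2\big)\le C\langle R_u\rangle . \tag{B1}
$$

Put $\kappa_\alpha^2=\sum_{\beta\succ\alpha}|k_{\alpha\beta}|^2$. Then $\kappa_\alpha\le1$ and $\sum_\alpha\kappa_\alpha^2\le\frac12\mathrm{tr}\,k^2$. The single-mode bounds $[d,d^\dagger]\le2$ and $[v,v^\dagger]\le1$ imply

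$$
B_\alpha B_\alpha^\dagger\le B_\alpha^\dagger B_\alpha+2\kappa_\alpha^2,\qquad G_\alpha G_\alpha^\dagger\le G_\alpha^\dagger G_\alpha+\kappa_\alpha^2 . \tag{B2}
$$

*Conditioning.* The term with index $\alpha$ commutes with the occupations of all earlier orbitals. Its expectation is thus an average, denoted by $\mathbb E$, over the normalized states $\phi$ obtained by measuring those occupations.

In $\phi$, let $q_0$ and $q_+$ be the probabilities of $n_\alpha=0$ and $n_\alpha\ge2$, and put $q_\alpha=q_0+q_+$. Suppressing the index $\alpha$, Eq. (B2) and the splitting $d=\sqrt2|1\rangle\langle2|+\mathbf 1_{n\ge2}\,d$ give

$$
|\langle vB\rangle_\phi|\le\sqrt{q_0}\,\big(\|B\phi\|+\sqrt2\kappa\big),
$$

$$
|\langle dG\rangle_\phi|\le\sqrt{2q_+}\,\big(\|G\phi\|+\kappa\big)+\|d\phi\|\big(\|G\phi\|+\kappa\sqrt{q_+}\big).
$$

Their sum is at most

$$
2\kappa\sqrt{q_\alpha}+C\big(\|B\phi\|^2+\|G\phi\|^2+\langle|n_\alpha-1|\rangle_\phi\big).
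$$

Averaging, summing over $\alpha$, and using Eq. (B1) yields

$$
|\langle X\rangle|\le4\sum_\alpha\kappa_\alpha\,\mathbb E\sqrt{q_\alpha}+C\langle R_u\rangle . \tag{B3}
$$

*Chain rule.* The conditional entropy of $n_\alpha$ is at least $q_\alpha\ln(1/q_\alpha)$. The chain rule therefore gives

$$
S_u\ge\ln(1/\eta)\sum_\alpha\mathbb E\big[q_\alpha\mathbf 1_{q_\alpha\le\eta}\big].
$$

By the Cauchy–Schwarz inequality, the outcomes with $q_\alpha\le\eta$ contribute to Eq. (B3) at most the first term of Eq. (9). For the other outcomes, use $\sqrt{q_\alpha}\le q_\alpha/\sqrt\eta$ and $\sum_\alpha\mathbb E\,q_\alpha\le\langle R_u\rangle$. ∎

### 2. Proof of Eq. (10)

Let $w(\mathbf n)=\sum_\alpha\ln(n_\alpha^{n_\alpha}/n_\alpha!)$, with $0^0=1$, and let $e(\mathbf n)=\sum_\alpha\max(n_\alpha-1,0)$. Since $2\le(1+1/n)^n\le \mathrm e$ for $n\ge1$,

$$
e(\mathbf n)\ln2\le w(\mathbf n)\le e(\mathbf n).
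$$

We use the bound of Yung, Gao, and Huh [20] on the overlap with a site configuration $\mathbf l$:

$$
|\langle\mathbf l|\mathbf n;u\rangle|^2\le\exp\big(-|w(\mathbf n)-w(\mathbf l)|\big). \tag{B4}
$$

For completeness, the amplitude is $\sqrt{\mathbf l!/\mathbf n!}$ times the coefficient of $\zeta^{\mathbf l}$ in $\prod_\alpha(u^T\zeta)_\alpha^{n_\alpha}$. On the torus $|\zeta_j|^2=l_j$, the weighted arithmetic–geometric mean inequality bounds the squared modulus of this product by $\prod_\alpha n_\alpha^{n_\alpha}$. Cauchy's estimate then bounds the left side of Eq. (B4) by $\exp[w(\mathbf n)-w(\mathbf l)]$. Exchanging the two bases gives the other sign.

Next we follow the Golden–Thompson approach to entropic uncertainty relations [21]. Let $P^W_{\mathbf l}$ be the site-basis probabilities, and define

$$
Y_1=\sum_{\mathbf n}P_{\mathbf n}\,\mathrm e^{w(\mathbf n)}|\mathbf n;u\rangle\langle\mathbf n;u|,\qquad Y_2=\sum_{\mathbf l}P^W_{\mathbf l}\,\mathrm e^{-w(\mathbf l)}|\mathbf l\rangle\langle\mathbf l| .
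$$

Equation (B4) gives $\mathrm{tr}\,Y_1Y_2\le1$. Treating zero probabilities by continuity, we have

$$
\langle\ln Y_1+\ln Y_2\rangle\le\ln\mathrm{tr}\exp(\ln Y_1+\ln Y_2)\le\ln\mathrm{tr}\,Y_1Y_2\le0 .
$$

This reads $\langle w\rangle_u\le S_u+S_W+\langle w\rangle_W$. Equation (10) follows from $R_u=2e(\mathbf n)+m$, $\langle w\rangle_W\le\langle R\rangle/2$, and $2/\ln2<3$. ∎

## Appendix C: Spreading over Energy Levels

We prove Lemma 3. All expectations are taken in $\Psi_0$, and constants may depend on the couplings and on $\gamma$.

*Variances.* From $U\langle Q\rangle\le J\langle K\rangle\le2JN$ we have $\sum_j\langle n_j^2\rangle\le CN$. Let $Y=\sum_j(y_jb_j^\dagger b_{j+1}+\text{h.c.})$ be any hopping operator. The double commutator $[Y,[H_0,Y]]$ is a sum of local monomials of degree at most four, boundedly many per site. The gap therefore gives

$$
\mathrm{Var}\,Y\le\frac{\langle[Y,[H_0,Y]]\rangle}{2\gamma}\le CN\max_j|y_j|^2 . \tag{C1}
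$$

*Bond coherence.* A product of two-site ground states shows that $E_0\le-cN$, so $\langle K\rangle\ge cN$. Positivity of $\Psi_0$ gives $\langle K_j\rangle\ge0$, and $\sum_j\langle K_j\rangle^2\le CN$.

By equidistribution, the bonds with $|\delta_j|<\delta_*$ form an arbitrarily small fraction when $\delta_*$ is small and $N$ is large. By the Cauchy–Schwarz inequality, they then carry at most half of $\langle K\rangle$. Hence

$$
\sum_j\delta_j^2\langle K_j\rangle\ge cN. \tag{C2}
$$

*Survival amplitude.* Let $\Phi_t=e^{-iVt}\Psi_0$, and consider the current $I=\sum_j\delta_j(-ib_j^\dagger b_{j+1}+\text{h.c.})$. Its mean is zero in $\Psi_0$. For $0<t\le1/(2\Delta)$, Eq. (C2) shows that its mean in $\Phi_t$ is

$$
I_t=\sum_j\delta_j\sin(\delta_jt)\langle K_j\rangle\ge cNt .
$$

Conjugation by $e^{iVt}$ only changes the phases of the hopping coefficients. By Eq. (C1), the variance of $I$ is thus at most $CN$ in both states. The identity

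$$
I_t\langle\Psi_0|\Phi_t\rangle=\langle I\Psi_0|\Phi_t\rangle-\langle\Psi_0|(I-I_t)\Phi_t\rangle
$$

then gives $|\langle\Psi_0|\Phi_t\rangle|\le C/(t\sqrt N)$.

The vector $e^{iVt}\Psi(t)$ evolves under $H_0+Y_t$, where $Y_t=e^{iVt}H_0e^{-iVt}-H_0$ is a hopping operator with coefficients of order $t$. Compare it with $e^{-i\vartheta(t)}\Psi_0$, where $\dot\vartheta=E_0+\langle Y_t\rangle$ and $\vartheta(0)=0$. By Duhamel's formula and Eq. (C1), the two vectors differ in norm by at most

$$
\int_0^t\sqrt{\mathrm{Var}\,Y_s}\;ds\le Ct^2\sqrt N .
$$

Therefore $\chi(t)=\langle\Psi_0|\Psi(t)\rangle$ obeys

$$
|\chi(t)|\le\min\Big\{1,\frac{C}{t\sqrt N}\Big\}+Ct^2\sqrt N .
$$

Finally, $\chi(t)=\sum_\mu p_\mu e^{-iE_\mu t}$, and the Fejér kernel is nonnegative. For every $\mu$,

$$
p_\mu\le\frac1T\int_{-T}^T\Big(1-\frac{|t|}T\Big)e^{iE_\mu t}\chi(t)\,dt\le\frac2T\int_0^T|\chi(t)|\,dt .
$$

The choice $T=N^{-1/3}$ gives Eq. (13). ∎
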